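\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}
\title{An optimal residue theorem for flags of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
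\subjclass[2020]{Primary 32S65; Secondary 57R20, 57R32, 32A27}
\keywords{Residues, flags of foliations, Bott vanishing, superconnections.}

\begin{abstract}
We determine which polynomials in the Chern classes of a flag of singular holomorphic foliations have residues, and on which singular sets. For a flag of any length and any polynomial, we construct Baum-Bott residues on an explicit set, formed from the singular sets of the members by unions and intersections. We prove, by projective examples in every dimension, that no smaller set of this kind can be used. We also give a Grothendieck residue formula for flags whose first member is a foliation by curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A flag of holomorphic foliations on a complex manifold $M$ of dimension $n$ is a chain $\F_1\subset\dots\subset\F_t$ of possibly singular foliations. Write $k_a$ for the codimension of $\F_a$ and $S_a$ for its singular set, and put $\N_a=\Theta_M/\F_a$ and $\N_{a,b}=\F_b/\F_a$. In this paper we prove a residue theorem for flags, together with its converse.

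To each homogeneous polynomial $\Phi$ in the Chern classes of $\F_1,\dots,\F_t$ and $M$ we attach an explicit set $\Sigma_\Phi$, formed from the $S_a$ by unions and intersections. The class defined by $\Phi$ is a sum of residues on $\Sigma_\Phi$ (Theorem \ref{residue}). For every choice of $n,k_1,\dots,k_t$, no smaller set of this kind has that property, even on projective manifolds (Theorem \ref{converse} and Corollary \ref{smallest}). In particular we find all the polynomials that have residues.

Residues for a single foliation are due to Baum and Bott \cite{BB}. Characteristic classes of regular real flags were studied by Feigin \cite{Fe} and Cordero-Masa \cite{CM}. The residue theorem for holomorphic $2$-flags is due to Brasselet, Corr\^ea and Louren\c{c}o \cite[Theorem 2]{BCL}. They localize $\Phi=\varphi_1(\N_{1,2})\varphi_2(\N_2)$ on $S_1\cup S_2$ when the degrees $d_i$ of the $\varphi_i$ satisfy $d_1+d_2>k_1$ or $d_2>k_2$. They localize it on $S_1\cap S_2$ when $d_1>k_1$ and $d_2>k_2$ \cite[Theorem 3]{BCL}. Ferreira and Louren\c{c}o \cite{FL} later localized on $S_1\cup S_2$ the monomials that vanish for rank reasons, also for distributions. For a nonzero product $\Phi$ as above, with $d_1+d_2\le n$, our optimal set is the following.

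\begin{center}
\begin{tabular}{ll}
\toprule
Condition & $\Sigma_\Phi$\\
\midrule
$d_1+d_2>k_1$ and $d_2>k_2$ & $S_1\cap S_2$\\
$d_1+d_2>k_1$ and $d_2\le k_2$ & $S_1$\\
$d_1+d_2\le k_1$ and $d_2>k_2$ & $S_2$\\
$d_1+d_2\le k_1$, $d_2\le k_2$ and $\varphi_1\in(c_m: m>k_1-k_2)$ & $S_1\cup S_2$\\
all other cases & $M$ (no localization)\\
\bottomrule
\end{tabular}
\end{center}

So the union $S_1\cup S_2$ is never needed in the range of \cite{BCL}, and the residues defined there are sums of ours (Proposition \ref{compare}). The smaller support has two further consequences. The members of any flag on $\PP^n$ have a common singular set of dimension at least $\dim\F_1-1$ (Corollary \ref{common}). If $\F_1$ is a foliation by curves with isolated singularities, the Chern numbers of the normal sheaves of the flag are sums of Grothendieck residues, however singular the other members are (Theorem \ref{formula}).

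To shrink the support we need Bott vanishing at points where one member is regular and the others are not. There the Bott partial connection lifts to a resolution of each later normal sheaf, but the lift need not be flat. We correct it by the higher terms of a superconnection \cite{Qu}, with the obstruction argument that Block \cite{Bl} uses for $\bar\partial$. Related vanishing theorems along one foliation were proved by Jotz Lean \cite{JL} for representations up to homotopy and by To\"en \cite{To} for perfect complexes on schemes. Here the vanishing must hold for differential forms, and for all the members at once.

The converse uses the iterated Kodaira fibrations of \cite{Ko,Mi,Mo}, a version of Thom's argument for the independence of characteristic numbers, and logarithmic foliations. The closest earlier statement that we know is Ebert's theorem \cite{Eb} on the Chern classes of the vertical tangent bundle of one holomorphic fibration. We do not discuss rationality of residues; for a single foliation that question has been settled by Corr\^ea and Seade \cite{CS}.

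\section{Baum-Bott residues for flags of arbitrary length}

In this section we define the set $\Sigma_\Phi$, prove a vanishing theorem outside it, and deduce the residue theorem.

\subsection{Flags and their characteristic polynomials}

Let $M$ be a connected complex manifold of dimension $n$, with tangent sheaf $\Theta_M$. We use the conventions of \cite{BCL}.

\begin{definition}
A \emph{foliation} is a coherent involutive subsheaf $\G\subset\Theta_M$. Its singular set is the set where $\Theta_M/\G$ is not locally free, and is assumed to have codimension at least two. The foliation is \emph{regular} if this set is empty, and \emph{saturated} if $\Theta_M/\G$ is torsion free. A \emph{flag} $\F$ of type $(n;k_1,\dots,k_t)$ is a chain of foliations $\F_1\subset\dots\subset\F_t$ of codimensions $k_1>\dots>k_t$, with $k_1<n$ and $k_t>0$. It is saturated if all its members are.
\end{definition}

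We fix the type and put $\F_0=0$, $\F_{t+1}=\Theta_M$, $k_0=n$, $k_{t+1}=0$. Thus $S_0=\emptyset$, $\N_0=\Theta_M$ and $\N_{0,a}=\F_a$.

Let $s_m=m!\,\mathrm{ch}_m$ be the $m$-th power sum of the Chern roots. Let $R$ be the graded polynomial ring over $\C$ in the symbols $s_m(\N_j)$, of degree $m$, for $0\le j\le t$ and $m\ge1$. We put
$$s_m(\N_{t+1})=0,\qquad s_m(\N_{a,b})=s_m(\N_a)-s_m(\N_b),$$
and define $c_m(\N_{a,b})\in R$ by Newton's identities. A homogeneous $\Phi\in R$ of degree $d$ gives a class $\Phi(\F)\in H^{2d}(M;\C)$ for each flag on a compact manifold.

\begin{definition}
For $0\le a\le t$, let $J_a\subset R$ be the ideal generated by the monomials of degree $>k_a$ in the variables $s_m(\N_j)$ with $j\ge a$. For $A\subset\{1,\dots,t\}$ put $\widehat A=A\cup\{0,t+1\}$ and
\begin{equation}\label{KA}
K_A=\sum_{a\in A\cup\{0\}}J_a+\big(c_m(\N_{a,b})\ :\ a,b\in\widehat A,\ a<b,\ m>k_a-k_b\big).
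\end{equation}
For a homogeneous $\Phi\in R$ and a flag $\F$, define the analytic set
\begin{equation}\label{Sigma}
\Sigma_\Phi=\bigcap_{A\,:\,\Phi\in K_A}\ \bigcup_{a\in A}S_a .
\end{equation}
If $\Phi$ lies in no $K_A$, this means $\Sigma_\Phi=M$.
\end{definition}

\begin{example}\label{products}
Let $\Phi=\prod_{i=1}^t\varphi_i(\N_{i,i+1})$ with $\deg\varphi_i=d_i$. Then $\Sigma_\Phi\subset S_a$ for every $a$ such that $d_a+\dots+d_t>k_a$.

Suppose $t=2$, $\Phi\neq0$ and $d_1+d_2\le n$, so that $\Phi\notin K_\emptyset=J_0$. By the Whitney formula, $K_{\{1\}}$ and $K_{\{1,2\}}$ are monomial ideals in the Chern classes of $\F_1,\N_{1,2},\N_2$. Likewise $K_{\{2\}}$ is a monomial ideal in those of $\F_2,\N_{1,2},\N_2$. Hence $\Phi\in K_{\{1\}}$ exactly when $d_1+d_2>k_1$, and $\Phi\in K_{\{2\}}$ exactly when $d_2>k_2$. Finally $\Phi\in K_{\{1,2\}}$ exactly when one of these holds or $\varphi_1\in(c_m:m>k_1-k_2)$. This gives the table in the introduction.
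\end{example}

\subsection{Chern-Weil theory for resolutions}

Let $U\subset M$ be open and relatively compact, and let $\A^p$ be the sheaf of complex $C^\infty$ $p$-forms. A \emph{resolution} of a coherent sheaf $\N$ on $U$ is an exact sequence of $\A^0$-modules
$$0\to E^{-r}\xrightarrow{\,v\,}\cdots\xrightarrow{\,v\,}E^0\xrightarrow{\,\epsilon\,}\A^0\otimes_{\OO}\N\to0,$$
where the $E^{-i}$ are $C^\infty$ vector bundles. We use three standard facts.
\begin{itemize}
\item[(R1)] Resolutions exist. Real analytic ones exist by \cite[Proposition 2.6]{AH}, and $C^\infty$ functions are flat over real analytic functions \cite[Chapter VI]{Ma}, hence over $\OO$.
\item[(R2)] The pull-back of a resolution to $U\times\R$ is exact. Indeed, a resolution is locally homotopy equivalent to one obtained from a holomorphic free resolution, and the same flatness holds on $U\times\R$.
\item[(R3)] Two resolutions of $\N$ become isomorphic over $\N$ after adding elementary complexes $G\xrightarrow{\id}G$. This is Schanuel's lemma, applied degree by degree. It applies because vector bundles are projective $\A^0$-modules.
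\end{itemize}

\begin{definition}
A \emph{superconnection} on a resolution $E$ is an operator
$$\D=v+\nabla+\gamma_2+\gamma_3+\cdots$$
on $\A^\bullet\otimes E$. Here $\nabla$ is a connection on each $E^{-i}$, and $\gamma_p$ is a $p$-form with values in the endomorphisms of $E$ of degree $1-p$.
\end{definition}

Tensor products and brackets are graded. The curvature is $\D^2=\sum_{p\geq1}\Omega_p$, where $\Omega_p$ is a $p$-form with values in the endomorphisms of degree $2-p$. In particular
$$\Omega_1=[v,\nabla],\qquad \Omega_2=\nabla^2+[v,\gamma_2].$$
The supertrace vanishes on endomorphisms of nonzero degree, so
$$s_m(\D)=\Big(\frac{\sqrt{-1}}{2\pi}\Big)^m\str(\D^{2m})$$
is a $2m$-form. It is closed, and its class does not depend on $\D$ \cite{Qu}. If all the $\gamma_p$ vanish, then $\D^2$ is triangular and
\begin{equation}\label{triangular}
s_m(v+\nabla)=\sum_i(-1)^is_m(\nabla|_{E^{-i}}).
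\end{equation}
Therefore $s_m(\D)$ always represents $s_m(\N)$.

\begin{lemma}\label{hopf}
Suppose that, on an open set, $\N$ is locally free and $[v,\nabla]=0$. Let $D$ be the connection induced by $\nabla$ on $\N$. Then $s_m(\D)=s_m(D)$ on that set, whatever the $\gamma_p$ are.
\end{lemma}

\begin{proof}
Since $\Omega_1=0$, the only term of $\D^{2m}$ of endomorphism degree zero is $\Omega_2^m$. Now $\Omega_2$ commutes with $v$ and induces $D^2$ on $\N$. The augmented complex is split exact, so the Hopf trace formula gives $\str\Omega_2^m=\operatorname{tr}D^{2m}$.
\end{proof}

\subsection{Bott vanishing theorem for singular flags}

On $U\setminus S_a$ take local coordinates $(z_1,\dots,z_{k_a},w_1,\dots,w_{n-k_a})$ such that the $\partial/\partial w_l$ span $\F_a$. Let $\I_a\subset\A^\bullet$ be the ideal generated by $dz_1,\dots,dz_{k_a}$. Then
$$d\I_a\subset\I_a,\qquad \I_a^{\,k_a+1}=0 .$$
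For $j\ge a$ the Lie bracket makes $\F_a$ act on $\N_j$, even where $\N_j$ is not locally free. This defines an operator on $(\A^\bullet/\I_a)\otimes_\OO\N_j$ by
$$\delta_a(\alpha\otimes\nu)=d\alpha\otimes\nu+\sum_l dw_l\wedge\alpha\otimes[\partial/\partial w_l,\nu].$$
It is independent of the coordinates, satisfies the Leibniz rule, and $\delta_a^2=0$. For $a=0$ it is $\bar\partial$. If $a<b\le j$, then outside $S_a\cup S_b$
\begin{equation}\label{nested}
\I_b\subset\I_a\quad\text{and}\quad\delta_b\equiv\delta_a \pmod{\I_a}.
\end{equation}

A \emph{Bott connection} on $\N_j$, over an open subset of $U\setminus S_j$, is a connection congruent to $\delta_j$ modulo $\I_j$. Equivalently, its matrix in the frame $(\partial/\partial z_i)$ has entries in $\I_j$. Its curvature then has entries in $\I_j$.

\begin{definition}
Let $a\le j$. A superconnection $\D$ on a resolution of $\N_j$ is \emph{$a$-basic} on an open subset of $U\setminus S_a$ if
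$$\epsilon\nabla\equiv\delta_a\epsilon\quad\text{and}\quad\D^2\equiv0\pmod{\I_a}.$$
\end{definition}

Let $C=(C_1,\dots,C_t)$ be closed subsets of $U$ with $C_a\cap S_a=\emptyset$, and put $C_0=U$. ``Near $C_a$'' means on some neighborhood of $C_a$.

\begin{definition}\label{adapted}
For $0\le j\le t$ let $\D_j=v+\nabla_j+\cdots$ be a superconnection on a resolution $E_j$ of $\N_j$. The system $\D_\bullet$ is \emph{adapted to $C$} if the following conditions hold.
\begin{itemize}
\item[(i)] Near $C_j$ we have $[v,\nabla_j]=0$, and the induced connection $D_j$ on $\N_j$ is a Bott connection.
\item[(ii)] For $j<b$, the projection $\N_j\to\N_b$ intertwines $D_j$ and $D_b$ near $C_j\cap C_b$.
\item[(iii)] For $a\le j$, the superconnection $\D_j$ is $a$-basic near $C_a$.
\end{itemize}
We write $\Phi(\D_\bullet)$ for the form obtained from $\Phi\in R$ by substituting $s_m(\D_j)$ for $s_m(\N_j)$.
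\end{definition}

By (R2), these definitions also make sense on $U\times\R$, with the same formulas for $\I_a$ and $\delta_a$ and with the closed sets $C_a\times\R$.

\begin{proposition}\label{exist}
Adapted systems exist for any $C$ and any resolutions. Two adapted systems on the same resolutions are the restrictions to $U\times\{0\}$ and $U\times\{1\}$ of an adapted system on $U\times\R$.
\end{proposition}

\begin{proof}
We choose the data one piece at a time. At each stage there are finitely many conditions. Each is imposed near a closed set and is preserved by convex combinations with $C^\infty$ coefficients. So it suffices to satisfy, near any given point $x$, the conditions whose closed set contains $x$. Indeed, one then shrinks the neighborhood of $x$ to miss the other closed sets, and glues by a partition of unity.

\emph{Step 1: the connections $D_j$.} We construct Bott connections on $U\setminus S_j$ satisfying (ii), by descending induction on $j$. Let $x\in C_j$, and let $b>j$ be the least index with $x\in C_b$. If there is none, or if $x\notin C_j$, any local Bott connection will do. Choose coordinates in which $z_1,\dots,z_{k_b}$ are first integrals of $\F_b$ and $z_1,\dots,z_{k_j}$ are first integrals of $\F_j$. If $\theta$ is the matrix of $D_b$, let $D_j$ have matrix $\operatorname{diag}(\theta,0)$. This is a Bott connection by \eqref{nested}. It satisfies (ii) for $b$, and hence, by induction, for all larger $b'$ with $x\in C_{b'}$.

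\emph{Step 2: the connection $\nabla=\nabla_j$.} Near $C_j$ we require $[v,\nabla]=0$ and $\epsilon\nabla=D_j\epsilon$. Near $C_a$, for $a\le j$, we require
$$[v,\nabla]\equiv0,\qquad \epsilon\nabla\equiv\delta_a\epsilon\pmod{\I_a}.$$
Let $a\le j$ be the largest index with $x\in C_a$. Put $(Q,\delta)=(\A^1/\I_a,\delta_a)$ if $a<j$, and $(Q,\delta)=(\A^1,D_j)$ if $a=j$. By \eqref{nested}, it is enough to obtain $[v,\nabla]=0$ and $\epsilon\nabla=\delta\epsilon$ with coefficients in $Q$.

Since $Q$ is locally free, $Q\otimes E_j$ resolves $Q\otimes_\OO\N_j$. For $e$ in a local frame of $E_j^0$, let $\nabla e$ be a lift of $\delta\epsilon e$, and extend by the Leibniz rule. Next let $e$ belong to a frame of $E_j^{-i}$, with $i\geq1$ and $\nabla$ already defined in higher degrees. The image of $\nabla ve$ in $Q\otimes E_j^{1-i}$ is killed by the next map of the augmented complex. By exactness we can choose $\nabla e$ with $v\nabla e=-\nabla ve$ there.

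\emph{Step 3: the terms $\gamma_p$.} Let $p\ge2$. Suppose that $\D'=v+\nabla+\gamma_2+\dots+\gamma_{p-1}$ has been chosen, and that its curvature satisfies $\Omega_q\equiv0$ modulo $\I_a$ near $C_a$, for all $q<p$ and $a\le j$. For $p=2$ this holds by Step 2. Adding $\gamma_p$ leaves these $\Omega_q$ unchanged and adds $[v,\gamma_p]$ to $\Omega_p$. So we must solve
\begin{equation}\label{obstruction}
[v,\gamma_p]\equiv-\Omega_p\pmod{\I_a}\quad\text{near }C_a,\qquad a\le j.
\end{equation}
Near $x$ it again suffices to treat the largest $a\le j$ with $x\in C_a$.

The Bianchi identity $[\D',\D'^2]=0$ and the inclusion $d\I_a\subset\I_a$ give $[v,\Omega_p]\equiv0$. Thus $\Omega_p$ defines a chain map of degree $2-p$ from the complex of free modules $E_{j,x}$ to the resolution $((\A^p/\I_a)\otimes E_j)_x$. If $p>2$ its degree is negative, so it is null-homotopic. If $p=2$ it equals $\nabla^2$ and induces $\delta_a^2=0$ on cohomology, so it is again null-homotopic. A lift of a null-homotopy solves \eqref{obstruction} near $x$. The induction stops when $p$ exceeds the real dimension, and gives (iii).

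For the second assertion, run the same steps on $U\times\R$. For $\tau=0,1$, add the conditions that $D_j$ near $C_j\times\{\tau\}$, and $\nabla_j$ and the $\gamma_p$ near $U\times\{\tau\}$, are pulled back from the corresponding given system. At the points of these sets the pulled-back data are local solutions.
\end{proof}

\begin{thm}\label{vanishing}
Let $\D_\bullet$ be adapted to $C$ and let $\Phi\in K_A$. Then the form $\Phi(\D_\bullet)$ vanishes near $\bigcap_{a\in A}C_a$. The same holds on $U\times\R$.
\end{thm}

\begin{proof}
We check the generators in \eqref{KA}. Let $a\in A\cup\{0\}$. Near $C_a$ we have $s_m(\D_j)\in\I_a^{\,m}$ for all $j\ge a$. For $j>a$ this follows from (iii), and for $j=a$ from (i) and Lemma \ref{hopf}. So the generators of $J_a$ give forms in $\I_a^{\,k_a+1}=0$.

Let $a<b$ in $\widehat A$ and $m>k_a-k_b$. If $b=t+1$, then $c_m(\N_{a,b})\in J_a$. Otherwise, near $C_a\cap C_b$ the sheaf $\N_{a,b}$ is a subbundle of $\N_a$ of rank $k_a-k_b$, preserved by $D_a$. By (ii) and Lemma \ref{hopf},
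$$s_l(\D_a)-s_l(\D_b)=s_l(D_a|_{\N_{a,b}})\qquad\text{for all }l.$$
So $c_m(\N_{a,b})$ gives the $m$-th Chern form of a bundle of rank less than $m$, which is zero.
\end{proof}

\subsection{The residue theorem}

\begin{thm}\label{residue}
Let $\F$ be a flag on a complex manifold $M$ of dimension $n$, and let $\Phi\in R$ be homogeneous of degree $d$. For each compact connected component $Z$ of $\Sigma_\Phi$ there is a class
$$\Res_\Phi(\F,Z)\in H_{2n-2d}(Z;\C),$$
which depends only on $\Phi$ and on the germ of $\F$ along $Z$. If $M$ is compact, then
$$\sum_Z(\iota_Z)_*\Res_\Phi(\F,Z)=\Phi(\F)\frown[M],$$
where $\iota_Z:Z\to M$ is the inclusion.
\end{thm}

\begin{proof}
Let $U$ be a relatively compact open set such that $U\cap\Sigma_\Phi$ is compact. Call $C$ \emph{admissible} if the sets $\bigcap_{a\in A}C_a$ with $\Phi\in K_A$ cover the complement of a compact subset of $U$.

Admissible families exist. Let $W\Subset U$ be any open neighborhood of $U\cap\Sigma_\Phi$. By \eqref{Sigma}, the open sets $U\setminus\bigcup_{a\in A}S_a$ with $\Phi\in K_A$ cover $U\setminus W$. Shrink them to closed subsets $P_A$ of $U$ that still cover $U\setminus W$, and put $C_a=\bigcup_{A\ni a}P_A$.

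If $\D_\bullet$ is adapted to an admissible $C$, then $\Phi(\D_\bullet)$ has compact support by Theorem \ref{vanishing}. We claim that its class $\Phi_U\in H^{2d}_c(U;\C)$ is independent of all choices.

First fix $C$ and the resolutions. Join two adapted systems by a system $\widetilde\D_\bullet$ as in Proposition \ref{exist}. Their forms differ by the differential of the integral of $\Phi(\widetilde\D_\bullet)$ along $[0,1]$. This integral has compact support by Theorem \ref{vanishing}. Next, if $C$ and $C'$ are admissible, a system adapted to $(C_a\cup C'_a)$ is adapted to both. Finally, an elementary complex $G\xrightarrow{\id}G$ carries the superconnection $v+\nabla-\nabla^2h$, where $\nabla$ is the same on both copies of $G$ and $h$ is the inverse of $v$. Its curvature is zero. Adding it to some $\D_j$ keeps the system adapted and does not change the forms. By (R3) the claim follows.

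Let $U'\subset U$ be an open set containing $U\cap\Sigma_\Phi$. Taking $W\Subset U'$ above shows that
\begin{equation}\label{extension}
\Phi_U\text{ is the extension by zero of }\Phi_{U'}.
\end{equation}
A compact component $Z$ has a basis of neighborhoods $U$ that deformation retract onto $Z$ and satisfy $U\cap\Sigma_\Phi=Z$. Define $\Res_\Phi(\F,Z)$ as the image of $\Phi_U$ under
$$H_c^{2d}(U;\C)\simeq H_{2n-2d}(U;\C)\simeq H_{2n-2d}(Z;\C).$$
By \eqref{extension} it is independent of $U$. If $M$ is compact, then $\Phi_M=\Phi(\F)$. The sum formula is \eqref{extension} for $U=M$, with $U'$ a disjoint union of such neighborhoods.
\end{proof}

\begin{corollary}\label{common}
If $M$ is compact and $c_1(\N_t)^{k_1+1}\neq0$, then $S_1\cap\dots\cap S_t$ is nonempty and has dimension at least $n-k_1-1$. This holds for every flag on $\PP^n$.
\end{corollary}

\begin{proof}
For $\Phi=c_1(\N_t)^{k_1+1}$ we have $\Sigma_\Phi\subset\bigcap_{a=1}^tS_a$ by Example \ref{products}. Some residue is nonzero, so $H_{2(n-k_1-1)}(\Sigma_\Phi;\C)\ne0$. On $\PP^n$ the line bundle $\det\N_t=\OO(\deg\F_t+k_t+1)$ is ample.
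\end{proof}

\subsection{Saturated flags}

Foliations are often required to be saturated. This creates one more kind of relation, because a saturated subsheaf of rank one of a vector bundle is a line bundle. Put
$$K_A^\sat=K_A+\big(c_m(\N_{a,a+1})\ :\ a\in A\cup\{0\},\ k_a-k_{a+1}=1,\ m\ge2\big),$$
and define $\Sigma_\Phi^\sat\subset\Sigma_\Phi$ by using these ideals in \eqref{Sigma}.

\begin{thm}\label{saturated}
For saturated flags, Theorem \ref{residue} holds with $\Sigma_\Phi^\sat$ in place of $\Sigma_\Phi$.
\end{thm}

\begin{proof}
We modify the conditions on $\D_j$ for each $j=a+1\le t$ with $k_a-k_j=1$. The line bundle $L=\N_{a,j}^{**}$ equals $\N_{a,j}$ outside $S_a$. There the complex $P=(L\xrightarrow{\iota}\N_a)$ resolves $\N_j$.

We use resolutions of the form $E_j=E'\oplus(L\xrightarrow{\id}L)$, with the last summand in degrees $-1$ and $0$. Over $U\setminus S_a$, let $f:E_j\to P$ be a lift of the identity of $\N_j$ that equals $(\id,\iota)$ on the last summand. Then $f$ is onto, and its kernel $E''$ is an exact complex of bundles.

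Choose a connection $D'$ on $L$ near $C_a$ that is congruent to $\delta_a$ modulo $\I_a$ and equals $D_a|_L$ near $C_a\cap C_j$. Then $\D_P=\iota+(D'\oplus D_a)$ is $a$-basic near $C_a$. In Definition \ref{adapted} we drop the requirement that $\D_j$ be $j$-basic, which was not used in Theorem \ref{vanishing}. We require instead:
\begin{itemize}
\item[(iv)] Near $C_a$ we have $f\D_j=\D_Pf$, and $[v,\nabla_j]$ vanishes on $E''$.
\end{itemize}
By Lemma \ref{hopf}, the subcomplex $E''$ contributes nothing to $s_m(\D_j)$ near $C_a$. So \eqref{triangular} gives $s_m(\D_a)-s_m(\D_j)=s_m(D')$ there. Hence the new generators give the zero form, and Theorem \ref{vanishing} holds for $K_A^\sat$.

The proof of Proposition \ref{exist} changes only at points $x\in C_a$. In Step 2, split $E_j=P\oplus E''$ as complexes near $x$. Take $D'\oplus D_a$ on $P$, and on $E''$ any connection with $[v,\nabla]=0$. This also meets the condition near $C_j$ if $x\in C_j$, by (ii) and the choice of $D'$. In Step 3, we have $f\Omega_p\equiv0$ modulo $\I_a$, since $\D_P^2\equiv0$. Thus $\Omega_p$ defines a chain map into the contractible complex $(\A^p/\I_a)\otimes E''$, and \eqref{obstruction} has a solution with $f\gamma_p=0$.

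The conditions on $f$ and $D'$ are convex, so two choices can be joined on $U\times\R$. When an elementary complex is added to $E'$, we extend $f$ by zero. The proof of Theorem \ref{residue} now applies unchanged.
\end{proof}

\section{Optimality of the range and of the support}

By Theorem \ref{residue}, every $\Phi\in K_A$ vanishes on a compact manifold when the members $\F_a$, $a\in A$, are regular. In this section we show that there are no other universal relations.

\begin{thm}\label{converse}
Fix any type $(n;k_1,\dots,k_t)$ and any $A\subset\{1,\dots,t\}$. Let $\Phi\in R$ be homogeneous with $\Phi\notin K_A$. Then there is a flag $\F$ of this type on a projective manifold of dimension $n$ such that $\F_a$ is regular for all $a\in A$ and $\Phi(\F)\ne0$. If $\Phi\notin K_A^\sat$, the flag can be chosen saturated.
\end{thm}

\begin{corollary}\label{smallest}
Let $\Sigma'$ be an expression formed from $\emptyset,M,S_1,\dots,S_t$ by unions and intersections. Suppose that $\Phi(\F)\frown[M]$ lies in the image of $H_*(\Sigma';\C)$ for every flag of the given type on a projective manifold. Then $\Sigma_\Phi\subset\Sigma'$ for every flag of this type. The same holds for saturated flags and $\Sigma_\Phi^\sat$. In particular, $\Phi$ always has residues on $S_1\cup\dots\cup S_t$ if and only if $\Phi\in K_{\{1,\dots,t\}}$.
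\end{corollary}

\begin{proof}
Write $\Sigma'=\bigcap_{A\in\mathcal P}\bigcup_{a\in A}S_a$, and let $A\in\mathcal P$. If the $\F_a$ with $a\in A$ are regular, then $\Sigma'=\emptyset$, so $\Phi(\F)=0$ when $M$ is projective. By Theorem \ref{converse}, $\Phi\in K_A$, or $\Phi\in K_A^\sat$ in the saturated case. Now use \eqref{Sigma}.
\end{proof}

The regular members of our examples will be fibrations. The other members will be defined by rational first integrals along the fibers.

\subsection{Towers of curves}

A \emph{tower of curves} is a sequence $Y^m\to Y^{m-1}\to\dots\to Y^0=\{\mathrm{pt}\}$ of submersions of relative dimension one between connected projective manifolds. The fibers may be disconnected. The \emph{roots} of the tower are the first Chern classes of the $m$ relative tangent bundles, pulled back to $Y^m$. The \emph{top root} is that of $Y^m\to Y^{m-1}$. Every other root has vanishing $m$-th power, since it comes from $Y^{m-1}$.

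The next lemma is a form of the construction of Kodaira \cite{Ko}, iterated as by Miller \cite{Mi} and Morita \cite{Mo}. We include a proof because we need the whole tower.

\begin{lemma}\label{kodaira}
For every $m\ge1$ there is a tower of curves of dimension $m$ whose top root has nonzero $m$-th power.
\end{lemma}

\begin{proof}
We use induction, and require also that the top map have connected fibers of genus at least two. For $m=1$ take a curve of genus two. Given $Y^m$, put $\kappa=c_1(K_{Y^m/Y^{m-1}})$. Consider the first projection $Y=Y^m\times_{Y^{m-1}}Y^m\to Y^m$ and its diagonal section $\Delta$.

The fundamental group $\Gamma$ of a fiber of $Y\setminus\Delta\to Y^m$ is free nonabelian. As its center is trivial, it is a normal subgroup of $\Pi=\pi_1(Y\setminus\Delta)$ with quotient $\pi_1(Y^m)$. Define a surjection $h:\Gamma\to\mathfrak S_3$ by sending one standard pair of generators to two distinct transpositions, and the other generators to $1$. The loop around the puncture goes to an element of order three.

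Let $\Pi'$ consist of those $g\in\Pi$ for which there is $\sigma_g\in\mathfrak S_3$ with $h(g\gamma g^{-1})=\sigma_gh(\gamma)\sigma_g^{-1}$ for all $\gamma\in\Gamma$. This subgroup contains $\Gamma$, and has finite index because $\operatorname{Hom}(\Gamma,\mathfrak S_3)$ is finite. Since $\mathfrak S_3$ has trivial center, $\sigma_g$ is unique, and $g\mapsto\sigma_g$ is a homomorphism extending $h$.

So after a finite \'etale base change $B\to Y^m$ we obtain an $\mathfrak S_3$-cover of the complement of $\Delta$. It extends to a finite cover $Y^{m+1}\to B\times_{Y^m}Y$, given over $\Delta$ by $(b,y)\mapsto(b,y^3)$ in local coordinates. Hence $Y^{m+1}$ is a projective manifold, and $Y^{m+1}\to B$ is a submersion with connected fibers of genus at least two.

The relative canonical class is the pull-back of $\omega+\frac23\Delta$, where $\omega=\mathrm{pr}_2^*\kappa$. We have $\omega^{m+1}=0$, $\omega|_\Delta=\kappa$ and $\Delta|_\Delta=-\kappa$. Therefore
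$$\int_Y\big(\omega+\tfrac23\Delta\big)^{m+1}=(1-3^{-m-1})\int_{Y^m}\kappa^m\ne0 .$$
The required tower is $Y^{m+1}\to B\to Y^{m-1}\to\dots\to Y^0$.
\end{proof}

Fix positive integers $\rho_0,\dots,\rho_u$. Consider a polynomial ring in variables $c_m(T_\beta)$ of degree $m$, for $0\le\beta\le u$ and $1\le m\le\rho_\beta$, and in finitely many variables $\zeta_\lambda$ of degree one. The variable $c_m(T_\beta)$ has \emph{level} $\beta$, and each $\zeta_\lambda$ has a given level $\beta(\lambda)\in\{0,\dots,u\}$. A monomial is \emph{short} if, for each $\beta$, its degree in the variables of level $\ge\beta$ is at most $\rho_\beta+\dots+\rho_u$.

\begin{proposition}\label{towers}
Let $\Psi\ne0$ be a linear combination of short monomials. There are submersions $X_0\to X_1\to\dots\to X_{u+1}=\{\mathrm{pt}\}$, obtained by grouping the maps of a tower of curves, with the following properties. The relative tangent bundle $T_\beta$ of $X_\beta\to X_{\beta+1}$ has rank $\rho_\beta$. For suitable complex linear combinations $\zeta_\lambda$ of divisor classes on $X_{\beta(\lambda)}$, the value of $\Psi$ in $H^*(X_0;\C)$ is nonzero.
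\end{proposition}

\begin{proof}
The $\zeta_\lambda$ can be rescaled independently. So we may assume that $\Psi=\Psi'\prod\zeta_\lambda^{e_\lambda}$, with $\Psi'$ homogeneous in the $c_m(T_\beta)$. Expand $\Psi'$ in the basis $\mathsf m_\mu=\prod_\beta \mathsf m_{\mu_\beta}(T_\beta)$. Here $\mu_\beta$ is a partition with at most $\rho_\beta$ parts, and $\mathsf m_{\mu_\beta}$ is the monomial symmetric function of the Chern roots. Among the $\mu$ that occur, choose one with the largest total number $\ell$ of parts. List its parts as $d_1,\dots,d_\ell$, where $d_i$ belongs to $\mu_{\beta_i}$.

Take $\rho_\beta$ slots of level $\beta$, for each $\beta$. First give to each part $d_i$ its own slot of level $\beta_i$. Then give to each part $d_i-1$ further slots of level $\ge\beta_i$, and to each $\zeta_\lambda$ a set of $e_\lambda$ slots of level $\ge\beta(\lambda)$. If these requests are served in order of decreasing level, shortness says precisely that we never run out of slots.

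For the part $d_i$ take a tower $Y_i$ of dimension $d_i$ from Lemma \ref{kodaira}. Label its maps, starting at the top, by the levels of its slots in nondecreasing order. The top map has label $\beta_i$. For each slot not given to a part, take an elliptic curve mapping to a point, labelled by the level of the slot. Let $X_0$ be the product of all these manifolds, and let $X_\beta$ be its image after applying all maps of label $<\beta$. The Chern roots of $T_\beta$ are the roots with label $\beta$.

Let $\zeta_\lambda$ be the sum of the point classes of its $e_\lambda$ elliptic curves, which are factors of $X_{\beta(\lambda)}$. Then $\prod\zeta_\lambda^{e_\lambda}$ is a nonzero class on the product of the elliptic curves. The class $\Psi'$ comes from $Y=\prod Y_i$. By the K\"unneth formula it suffices to show that $\int_Y\Psi'\ne0$.

Each monomial in the roots that appears in $\Psi'$ involves at most $\ell$ distinct roots. To have nonzero integral it must involve a root of each $Y_i$. It then involves exactly one, to the power $d_i$, and this must be the top root. There is just one such monomial. It appears in $\mathsf m_\mu$ and in no other basis element, and its integral is nonzero by Lemma \ref{kodaira}.
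\end{proof}

\subsection{Logarithmic flags}

For a projective manifold $Y$, let $V^m(Y)\subset H^{2m}(Y;\C)$ be the span of the products of $m$ divisor classes, and let $V(Y)=\bigoplus_{m\ge1}V^m(Y)$. Write $s(\G)=(s_m(\G))_{m\ge1}$.

\begin{proposition}\label{dense}
Let $\pi:Y\to B$ be a submersion of connected projective manifolds of relative dimension $\rho\ge2$, with $s(T_{Y/B})\in V(Y)$. Consider chains of foliations $\G_1\subset\dots\subset\G_{\rho-1}\subset T_{Y/B}$, with $\G_g$ of rank $g$.
\begin{itemize}
\item[(a)] There is a set of saturated chains whose classes $(c_1(\G_1),s(\G_2),\dots,s(\G_{\rho-1}))$ form a Zariski dense subset of $V^1(Y)\times V(Y)^{\rho-2}$.
\item[(b)] There is a set of chains whose classes $(s(\G_1),\dots,s(\G_{\rho-1}))$ form a Zariski dense subset of $V(Y)^{\rho-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\eta_1,\dots,\eta_e\in V^1(Y)$ whose $m$-th powers span $V^m(Y)$ for every $m$, and put $N=e\dim Y$. The first $\dim Y$ power sums of $\dim Y$ complex numbers can be prescribed arbitrarily. Using multiples of the $\eta_i$, we see that the map
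$$V^1(Y)^N\to V(Y),\qquad (x_l)\mapsto\Big(\sum_lx_l^m\Big)_m,$$
is onto. Very ample classes are Zariski dense in $V^1(Y)$. Hence
\begin{equation}\label{ample}
\{s(L_1\oplus\dots\oplus L_N): L_l\text{ very ample}\}\ \text{ is Zariski dense in }V(Y).
\end{equation}

\emph{Construction.} For $1\le h\le\rho-1$ and $1\le l\le N$, take a very ample line bundle $L_{h,l}$ and two general sections $\sigma_{h,l},\sigma'_{h,l}$. Put
$$f_h=\prod_l\frac{\sigma_{h,l}}{\sigma'_{h,l}},\qquad \G_g=\{\xi\in T_{Y/B}:\ \xi(f_h)=0\text{ for all }h\ge g\}.$$
These sheaves are nested, involutive and saturated in $T_Y$. Let $\Delta_g$ be the union of the zero divisors of the sections with $h\ge g$. By Bertini's theorem it has simple normal crossings. A vector field that kills $f_h$ is tangent to its zeros and poles, so $\G_g$ is the kernel of the bundle map
$$\phi_g=(d\pi,d\log f_g,\dots,d\log f_{\rho-1}):\ T_Y(-\log\Delta_g)\longrightarrow\pi^*T_B\oplus\OO^{\rho-g}.$$

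We claim that $\phi_g$ is onto outside a set of codimension at least $g+1$. Fix $y\in Y$. Consider the choices for which exactly $p$ specified sections with $h\ge g$ vanish at $y$; this is a condition of codimension $p$. Let $q\le\rho-g$ be the number of $h\ge g$ for which no section of $f_h$ vanishes at $y$. The other forms $d\log f_h$ have linearly independent residues at $y$. Therefore $\phi_g$ is onto at $y$ if the differentials of the $p$ vanishing sections and the $q$ regular forms $d\log f_h$ are linearly independent on $T_{Y/B,y}$.

By very ampleness, these $p+q$ covectors depend submersively on the sections. Their linear dependence is thus a further condition of codimension $\max(0,\rho-p-q+1)$. The total codimension is at least $\rho-q+1\ge g+1$. This holds for every $y$, so the claim follows for general sections by counting dimensions in the incidence variety. In particular $\G_g$ has rank $g$.

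\emph{Chern classes.} We use the Buchsbaum-Rim complex \cite[Theorem A2.10]{Ei}. If a map $E\to F$ of bundles of ranks $r+g$ and $r$ on a smooth variety is onto outside codimension $g+1$, then its kernel has a resolution with terms
$$\textstyle\bigwedge^{r+1+j}E\otimes \operatorname{Sym}^jF^*\otimes\det F^*,\qquad 0\le j\le g-1 .$$
Let $W_g$ be the difference of the source and the target of $\phi_g$ in K-theory. It has rank $g$, and the alternating sum of these terms is
\begin{equation}\label{BR}
[\G_g]=\det W_g\cdot\lambda^{g-1}(W_g^*).
\end{equation}
The quotient $T_Y/T_Y(-\log\Delta_g)$ is the sum of the normal bundles of the components of $\Delta_g$. So
$$s_m(W_g)=s_m(T_{Y/B})-2\sum_{h\ge g}\sum_lc_1(L_{h,l})^m .$$
By \eqref{ample}, the tuples $(s(W_1),\dots,s(W_{\rho-1}))$ are Zariski dense in $V(Y)^{\rho-1}$.

Now expand \eqref{BR} by the identity $\sum_j\lambda^j\tau^j=\exp\sum_{j\ge1}(-1)^{j-1}\psi^j\tau^j/j$, where the Adams operation $\psi^j$ multiplies $s_m$ by $j^m$. This gives $s_1(\G_g)=s_1(W_g)$ and, for $m\ge2$,
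$$s_m(\G_g)=b_{g,m}\,s_m(W_g)+\text{a universal polynomial in }s_1(W_g),\dots,s_{m-1}(W_g),$$
where
$$b_{g,m}=(-1)^m\sum_{j=1}^{g-1}(-1)^{j-1}j^{m-1}\binom g{j+1}\equiv\sum_{j\text{ odd}}\binom g{j+1}=2^{g-1}-1\pmod 2 .$$
For $g\ge2$ this integer is odd, hence nonzero. So $s(W_g)\mapsto s(\G_g)$ is given by a triangular polynomial automorphism of $V(Y)$. This proves (a).

For (b) we modify the line bundle $\G_1$. Take further very ample bundles $L_1,\dots,L_N$ with general sections $\sigma_l$. Let $\mathcal J$ be the ideal generated by the products $\prod_{l'\ne l}\sigma_{l'}$. Its zero set has codimension at least two, and there is an exact sequence
$$\textstyle 0\to\OO^{N-1}\to\bigoplus_lL_l\to\mathcal J\otimes\bigotimes_lL_l\to0 .$$
The sheaf $\mathcal J\G_1$ is a foliation, since $[f\xi,f'\xi]=(f\xi(f')-f'\xi(f))\xi$. Put $p_m=\sum_lc_1(L_l)^m$. The sequence shows that $s_1(\mathcal J\G_1)=c_1(\G_1)$. For $m\ge2$ it shows that $s_m(\mathcal J\G_1)$ is $p_m$ plus a polynomial in $c_1(\G_1),p_1,\dots,p_{m-1}$. Replacing $\G_1$ by $\mathcal J\G_1$, we obtain (b) from (a) and \eqref{ample}.
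\end{proof}

\subsection{Proof of Theorem \ref{converse}}

Write $\widehat A=\{a_0<\dots<a_{u+1}\}$ and $\rho_\beta=k_{a_\beta}-k_{a_{\beta+1}}$, so that $k_{a_\beta}=\rho_\beta+\dots+\rho_u$. Put
$$T_\beta=\N_{a_\beta,a_{\beta+1}},\qquad G_i=\N_{a_\beta,i}\quad\text{for }a_\beta<i<a_{\beta+1},$$
and give level $\beta$ to the Chern classes of these symbols. They are free generators of $R$. Those of level $\ge\beta$ generate the same subring as the $s_m(\N_j)$ with $j\ge a_\beta$. Hence every monomial that is not short lies in some $J_{a_\beta}$.

It follows that $\Phi$ is congruent modulo $K_A$ to a combination $\Psi$ of short monomials in which no $c_m(T_\beta)$ with $m>\rho_\beta$ occurs. In the saturated case we work modulo $K_A^\sat$, and also remove the variables $c_m(G_i)$ with $m\ge2$ and $G_i$ of rank one. By hypothesis $\Psi\ne0$.

Replace each $c_m(G_i)$ by the $m$-th elementary symmetric function of $n$ new variables $\zeta_{i,1},\dots,\zeta_{i,n}$ of the same level. Since $\deg\Psi\le n$, the result is a nonzero combination of short monomials. Let $X_0\to\dots\to X_{u+1}$ be given by Proposition \ref{towers}.

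On this tower, regard $\Psi$ as a polynomial map with values in $H^*(X_0;\C)$, whose arguments are the unknown classes $s(G_i)\in V(X_\beta)$. This map is not identically zero, as the values $s_m(G_i)=\sum_l\zeta_{i,l}^m$ show. The Chern roots of $T_\beta$ are divisor classes, so Proposition \ref{dense} applies to each $X_\beta\to X_{\beta+1}$ with $\rho_\beta\geq2$. It gives nested foliations $G_i\subset T_{X_\beta/X_{\beta+1}}$, of ranks $k_{a_\beta}-k_i$, on which $\Psi$ is nonzero. We use part (b) in general and part (a) in the saturated case.

Let $M=X_0$, with projections $\pi_\beta:M\to X_\beta$. Define
$$\F_{a_\beta}=\ker d\pi_\beta,\qquad \F_i=(d\pi_\beta)^{-1}(\pi_\beta^*G_i)\quad\text{for }a_\beta<i<a_{\beta+1}.$$
This is a flag of the given type, and its members with index in $A$ are regular. It is saturated if the $G_i$ are. Since $\pi_\beta$ is flat, $\F_i/\F_{a_\beta}=\pi_\beta^*G_i$ has the pulled-back Chern classes, so $\Psi(\F)\ne0$. Finally $\Phi(\F)=\Psi(\F)$, by Theorem \ref{residue} or Theorem \ref{saturated} applied to $\Phi-\Psi$. \qed

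\section{Comparison and computation of the residues}

We first check that the residues of Theorem \ref{residue} refine the known ones.

\begin{proposition}\label{compare}
Let $t=2$ and $\Phi=\varphi_1(\N_{1,2})\varphi_2(\N_2)$, with $d_1+d_2>k_1$ or $d_2>k_2$. Let $S$ be a compact connected component of $S_1\cup S_2$. The residue of \cite[Theorem 2]{BCL} at $S$ is the sum of the images in $H_*(S;\C)$ of the classes $\Res_\Phi(\F,Z)$, over the components $Z\subset S$ of $\Sigma_\Phi$.
\end{proposition}

\begin{proof}
Let $W\Subset U$ be small regular neighborhoods of $S$, and put $C_1=C_2=U\setminus W$. The residue of \cite{BCL} is dual to the compactly supported form $\varphi_1(\nabla_{12})\wedge\varphi_2(\nabla_2)$. Here $\nabla_{12}$ and $\nabla_2$ are connections on resolutions $E_{12}$ of $\N_{1,2}$ and $E_2$ of $\N_2$. Near $U\setminus W$ they commute with $v$ and induce connections $D_{12}$ and $D_2$ that extend $\delta_1$ and $\delta_2$.

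The horseshoe lemma gives a resolution $E_1$ of $\N_1$ which is an extension of $E_2$ by $E_{12}$. Outside $S$ the extension of augmented complexes splits. As in Step 1 of Proposition \ref{exist}, choose near $C_1$ a Bott connection $D_1$ on $\N_1$ that induces $D_{12}$ and $D_2$. Lift its off-diagonal part to a chain map $E_2\to\A^1\otimes E_{12}$. After a cut-off, we obtain a connection $\nabla_1$ on $E_1$ that induces $\nabla_{12}$ and $\nabla_2$ and satisfies (i). By \eqref{triangular}, the form above is $\Phi(v+\nabla_\bullet)$.

Complete these data to an adapted system by the proof of Proposition \ref{exist}. On $U\times\R$, multiply all its terms $\gamma_p$ by the coordinate $\tau\in\R$. By Lemma \ref{hopf}, the resulting forms over $(U\setminus W)\times\R$ are the pull-backs of the $s_m(D_j)$, so $\Phi$ vanishes there. Integration along $[0,1]$ shows that $\Phi(v+\nabla_\bullet)$ represents $\Phi_U$. Now apply \eqref{extension}.
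\end{proof}

For $t=1$ and $\Phi=\varphi(\N_1)$ of degree $>k_1$, the last paragraph shows in the same way that we recover the residues of \cite{BB}.

\subsection{A Grothendieck residue formula}

Suppose that, in coordinates $z_1,\dots,z_n$ near a point $p$, the foliation $\F_1$ is generated by a vector field $X=\sum X_i\,\partial/\partial z_i$ with an isolated zero at $p$. Nothing is assumed about the singularities of the other members.

For $j\ge1$ choose a finite free holomorphic resolution $E_j$ of $\N_j$ near $p$, with bases. As in Step 2 of Proposition \ref{exist}, the operator $[X,\cdot]$ on $\N_j$ lifts to a chain map of $E_j$ of the form $X-B_j$. Here $X$ differentiates the components, and $B_j$ is a holomorphic endomorphism of degree zero.

\begin{thm}\label{formula}
Let $\Phi$ be homogeneous of degree $n$ in the variables $s_m(\N_j)$ with $j\ge1$. Let $\Phi(B)$ be the holomorphic function obtained by substituting $\str B_j^m$ for $s_m(\N_j)$. Then
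$$\Res_\Phi(\F,p)=\Res_p\begin{bmatrix}\Phi(B)\,dz_1\wedge\dots\wedge dz_n\\ X_1,\dots,X_n\end{bmatrix},$$
where the left side is read as zero if $p\notin\Sigma_\Phi$. If $M$ is compact and all singularities of $\F_1$ are of this kind, then $\int_M\Phi(\F)$ is the sum of these Grothendieck residues.
\end{thm}

\begin{proof}
Since $k_1=n-1$, we have $\Phi\in J_1$ and $\Sigma_\Phi\subset S_1$. Take small balls $W\Subset U$ around $p$. The family with $C_1=U\setminus W$ and $C_a=\emptyset$ for $a\ge2$ is admissible. Put
$$\omega=\chi\,\frac{\sum_i\overline X_i\,dz_i}{\sum_i|X_i|^2},\qquad \nabla_j=d-\omega B_j,\qquad \D'_j=v+\nabla_j,$$
where $\chi$ is a smooth function equal to $0$ near $p$ and to $1$ near $C_1$.

Near $C_1$, the ideal $\I_1$ is generated by the $(1,0)$-forms that kill $X$. It contains $\bar\partial\omega$ and all $(2,0)$-forms, hence the entries of $\nabla_j^2=-d\omega\,B_j+\omega\wedge dB_j$. Also $\nabla_j\equiv\bar\partial+\omega(X-B_j)$ modulo $\I_1$. So each $\D'_j$ is $1$-basic near $C_1$.

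The members $\D_j$, $j\geq1$, of an adapted system are also $1$-basic near $C_1$. Steps 2 and 3 of Proposition \ref{exist}, with only this condition imposed, join the two systems by superconnections that are $1$-basic near $C_1\times\R$. The form defined by $\Phi$ vanishes there, because $\I_1^{\,n}=0$. Hence $\Phi(\D'_\bullet)$ represents $\Phi_U$.

The curvature $\nabla_j^2$ has no $(0,2)$-part, and its $(1,1)$-part is $-\bar\partial\omega\,B_j$. By \eqref{triangular},
$$\Phi(\D'_\bullet)=(2\pi\sqrt{-1})^{-n}\,\Phi(B)\,(\bar\partial\omega)^n .$$
Stokes' formula gives
$$\Res_\Phi(\F,p)=(2\pi\sqrt{-1})^{-n}\int_{\partial W}\Phi(B)\,\omega\wedge(\bar\partial\omega)^{n-1}.$$
This is the Bochner-Martinelli expression of the Grothendieck residue \cite[Chapter 5, \S1]{GH}. The last assertion follows from Theorem \ref{residue}.
\end{proof}

\begin{example}
We return to the flag on $\PP^n$, $n\geq3$, of \cite[Example 4]{BCL}. Here $\F_1$ is the foliation by the lines through a point $p$, and $\F_2$ is a pencil of hyperplanes whose axis $S_2\simeq\PP^{n-2}$ contains $p$. In affine coordinates centered at $p$ we have $X=\sum z_i\,\partial/\partial z_i$, and $\F_2$ is defined by $z_1dz_2-z_2dz_1$. The sheaves $\N_1$ and $\N_2$ are resolved by
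$$\OO\xrightarrow{(z_1,\dots,z_n)}\OO^n\qquad\text{and}\qquad\OO\xrightarrow{(z_1,z_2)}\OO^2 .$$
In both cases $B_j$ is zero on the source and the identity on the target. So $\str B_1^m=n$ and $\str B_2^m=2$ for all $m\ge1$. For $\Phi=c_1(\N_{1,2})^{n-d}c_1(\N_2)^d$, Theorem \ref{formula} gives
$$\Res_\Phi(\F,p)=(n-2)^{n-d}\,2^d .$$
In \cite{BCL} this number is obtained from the global Chern classes and is attached to the whole axis $S_2$. It is in fact concentrated at $p$, and is determined by the germ of the flag there.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962), 25--45.

\bibitem{BB} P. Baum and R. Bott, \emph{Singularities of holomorphic foliations}, J. Differential Geom. 7 (1972), 279--342.

\bibitem{Bl} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, in: A celebration of the mathematical legacy of Raoul Bott, CRM Proc. Lecture Notes 50, Amer. Math. Soc., 2010.

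\bibitem{BCL} J.-P. Brasselet, M. Corr\^ea and F. Louren\c{c}o, \emph{Residues for flags of holomorphic foliations}, Adv. Math. 320 (2017); arXiv:1602.09136. Numbers refer to the arXiv version.

\bibitem{CM} L. A. Cordero and X. Masa, \emph{Characteristic classes of subfoliations}, Ann. Inst. Fourier 31 (1981), no. 2, 61--86.

\bibitem{CS} M. Corr\^ea and J. Seade, \emph{The Baum-Bott rationality conjecture}, arXiv:2612.39149.

\bibitem{Eb} J. Ebert, \emph{Algebraic independence of generalized MMM-classes}, Algebr. Geom. Topol. 11 (2011); arXiv:0910.1030.

\bibitem{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Fe} B. L. Feigin, \emph{Characteristic classes of flags of foliations}, Funct. Anal. Appl. 9 (1975), 312--317.

\bibitem{FL} A. M. Ferreira and F. Louren\c{c}o, \emph{Baum-Bott residue of flags of holomorphic distributions}, arXiv:2011.04599.

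\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{JL} M. Jotz Lean, \emph{Obstructions to representations up to homotopy and ideals}, Asian J. Math. 26 (2022).

\bibitem{Ko} K. Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. 19 (1967), 207--215.

\bibitem{Ma} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{Mi} E. Y. Miller, \emph{The homology of the mapping class group}, J. Differential Geom. 24 (1986), 1--14.

\bibitem{Mo} S. Morita, \emph{Characteristic classes of surface bundles}, Invent. Math. 90 (1987), 551--577.

\bibitem{Qu} D. Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985), 89--95.

\bibitem{To} B. To\"en, \emph{Classes caract\'eristiques des sch\'emas feuillet\'es}, arXiv preprint, 2020.

\end{thebibliography}
\end{document}
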